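\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\halt}{\mathsf{h}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Asymptotic enumeration of multilabelled increasing trees]{Universality and undecidability in the asymptotic enumeration of multilabelled increasing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
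\keywords{Multilabelled trees, increasing trees, hook-length formulas, boxed product, automatic asymptotics, undecidability}
\subjclass[2020]{05A16, 05C05, 03D35, 34C20}

\begin{abstract}
We study the number $T_n$ of increasing trees with $n$ labels, where a node may hold several labels and is weighted according to its number $b$ of labels and its out-degree $j$. For every branching family with finitely many node types we prove that $T_n=\Theta(n!\,\rho^{-n}n^{\alpha-1})$ on the admissible residue class, where $\alpha=\min b/(j-1)$.

We then show that it is undecidable whether this estimate can be sharpened to an asymptotic equivalence, and whether the root degree has a limit law. This remains so when the weights of the internal nodes are fixed and only the weights of the leaves vary. For forests of such trees, not even the critical exponent can be computed. Hence the algorithms that derive asymptotics from a combinatorial specification cannot be extended to the boxed product.

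The proof rests on a reverse engineering theorem: every Lotka--Volterra system with a rational interaction matrix governs the fluctuations of the counting sequence of some tree family.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Asymptotics of increasing tree families}
In a multilabelled increasing tree the labels $1,\dots,n$ are distributed over the nodes of a rooted tree. Each node receives at least one label, and all labels of a node exceed those of its parent. Kuba and Panholzer~\cite{KP} began the systematic study of these trees. They described the generating functions by differential equations, solved several of them, partly by elliptic functions, and derived hook-length formulas. They also proposed the study of shape parameters such as the root degree; see \cite{KP2} for later developments.

For one label per node the asymptotic theory is classical. Bergeron, Flajolet and Salvy~\cite{BFS} showed that a family with maximal out-degree $j\ge2$ satisfies
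\begin{equation}\label{eq:standard}
T_n\sim C\,n!\,\rho^{-n}n^{\alpha-1}
\end{equation}
on the admissible residue class, with $\alpha=1/(j-1)$. Two labels per node lead to an equation with a first integral, and asymptotics for such equations were obtained by Bodini, Dien, Fontaine, Genitrini and Hwang~\cite{Diamonds}.

Much less is known for more labels. Burghart and Wagner~\cite{BW} met an equation of this type when counting histories of $B$-trees; they proved \eqref{eq:standard} for order two and conjectured it for higher orders. For real solutions of $y^{(k)}=y^p$, the corresponding question is Kiguradze's problem on power-law blow-up. Its answer is positive for $k\le4$, while Kozlov~\cite{Kozlov} found counterexamples for large $k$, and solutions with a log-periodic profile exist for suitable $p$ whenever $k\ge12$; see \cite{AV}.

One would like to have a theorem that covers all families with finitely many node types, or at least a procedure that tells which of them obey \eqref{eq:standard}. We determine how much of this is possible.

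The order of growth is always universal. Theorem~\ref{thm:order} shows that the two sides of \eqref{eq:standard} agree up to bounded factors, with an explicit exponent $\alpha$, and it identifies the only possible value of $C$.

Whether \eqref{eq:standard} itself holds is undecidable. Our main result, Theorem~\ref{thm:main}, assigns to each Turing machine a family that satisfies \eqref{eq:standard} if and only if the machine never halts. The root degree has a limit law in exactly the same case. Moreover, halting lowers the number of forests built from the family by a power of $n$, relative to $n!\rho^{-n}$.

\subsection{Weighted multilabelled tree families}
A \emph{family} is given by numbers $\varphi_{b,j}\ge0$, for $b\ge1$ and $j\ge0$, of which only finitely many are non-zero. The pairs $(b,j)$ with $\varphi_{b,j}>0$ are its \emph{node types}. We always assume that there is a type with $j=0$, and a \emph{branching} type, that is, one with $j\ge2$.

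An increasingly multilabelled ordered tree, in which the node $v$ holds $b(v)$ labels and has $\deg(v)$ children, has weight $\prod_v\varphi_{b(v),\deg(v)}$. We let $T_n$ be the total weight of the trees with $n$ labels. Random trees are drawn with probability proportional to their weight. Integer weights can be read as numbers of colours, and then $T_n$ is a cardinality.

This model contains the $k$-labelled and the unilabelled-bilabelled families of \cite{KP} and the bucket increasing trees of \cite{KP2}, whenever their out-degrees are bounded. By the count of increasing multilabellings in \cite[Section~7]{KP},
\begin{equation}\label{eq:hook}
\frac{T_n}{n!}=\sum_{T}\ \sum_{\substack{b:T\to\{1,2,\dots\}\\ \sum_v b(v)=n}}\ \prod_{v\in T}\frac{\varphi_{b(v),\deg(v)}}{\fall{h(v)}{b(v)}},
\end{equation}
where $T$ runs over the ordered trees and $h(v)$ is the number of labels in the subtree rooted at $v$. Our results therefore also describe the asymptotics of these hook-length sums.

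\subsection{Automatic asymptotics and undecidability}
Flajolet, Salvy and Zimmermann~\cite{FSZ} set out to derive asymptotics automatically from a combinatorial specification. Pivoteau and Salvy~\cite{PS} have recently achieved this for all recursive labelled specifications built from sums, products, sequences, sets and cycles whose singularities are algebraic-logarithmic. They assume Schanuel's conjecture when sets or cycles occur. Increasing trees need one further construction, the boxed product \cite[Section~II.6.3]{FS}. In its presence the equality of two counting sequences can still be decided, see \cite{Clemente}. We show that their asymptotics cannot.

Undecidability is known for general polynomial differential equations. These can simulate Turing machines, as shown by Gra\c{c}a, Campagnolo and Buescu~\cite{GCB}. Andrade, Frongillo and Piliouras~\cite{AFP} proved the same for replicator dynamics, and Korda~\cite{Korda} showed that Lyapunov stability is undecidable. In those results the vector field can be designed freely. A tree family offers only one scalar equation with non-negative coefficients, in which all non-linear terms are powers of the unknown function. The main task is to place a computation inside such an equation.

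We use several known ideas. The realization of prescribed eigenvalues and Hopf normal forms by a scalar equation was studied for delay equations, without sign constraints, by Buono and LeBlanc~\cite{BL} and by Choi and LeBlanc~\cite{CL}. The reduction to Lotka--Volterra form, with monomials as new variables, is due to Brenig~\cite{Brenig}. Iterating a map by two alternating registers goes back to Branicky~\cite{Branicky}. Choosing a counting sequence first and the weights afterwards is the reverse engineering of \cite{KP}; we carry it out asymptotically.

\subsection{Notation}
We write $\fall{x}{k}$ and $x^{\overline k}$ for falling and rising factorials, $D_z$ for differentiation, and $If(z)=\int_0^zf(t)\,dt$. The relation $f\asymp g$ means $f=\Theta(g)$. The letter $C$ denotes a positive constant whose value may change. A dot denotes differentiation with respect to $\tau$.

\section{Families with finitely many node types}

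\subsection{Generating functions and differential equations}
Put $t_n=T_n/n!$, $T(z)=\sum_{n\ge1}t_nz^n$ and $\varphi_b(t)=\sum_j\varphi_{b,j}t^j$. Let $B$ be the largest number of labels of a node type. The root holds the smallest labels, so
\begin{equation}\label{eq:int}
T=\sum_{b=1}^B I^b\varphi_b(T),\qquad\text{and hence}\qquad T^{(B)}=\sum_{b=1}^BD_z^{B-b}\varphi_b(T).
\end{equation}
By Cauchy's existence theorem, $T$ has a positive radius of convergence $\rho$.

By \eqref{eq:int}, every derivative of $T$ is a polynomial with non-negative coefficients in $T,\dots,T^{(B-1)}$. This gives the following majorant principle.
\begin{itemize}
\item[(M)] Let $|z_0|<\rho$ and $0\le x_0<\rho$, and suppose that $|T^{(k)}(z_0)|\le T^{(k)}(x_0)$ for $0\le k<B$. Then $T(z_0+\zeta)$ continues analytically to $|\zeta|<\rho-x_0$, and there $|T(z_0+\zeta)|\le T(x_0+|\zeta|)$.
\end{itemize}

Let $b_0$ be the least number of labels of a leaf type, and define
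\[
\alpha=\min\Big\{\frac b{j-1}:\varphi_{b,j}>0,\ j\ge2\Big\},\qquad d=\gcd\{b+(j-1)b_0:\varphi_{b,j}>0\}.
\]
Every tree satisfies $\sum_v(\deg(v)-1)=-1$. Thus the support $S=\{n:T_n>0\}$ consists of integers $n\equiv b_0\pmod d$, which we call \emph{admissible}. The set $S$ contains $b_0$ and all numbers $b+jb_0$ with $\varphi_{b,j}>0$, so its differences have greatest common divisor $d$. The same holds for every tail of $S$, because $S+b+(j-1)b_0\subseteq S$ for a branching type $(b,j)$.

\subsection{The order of growth}
\begin{theorem}\label{thm:order}
For every family, $\rho$ is finite and
\[
T_n=\Theta\big(n!\,\rho^{-n}n^{\alpha-1}\big)
\]
as $n\to\infty$ through admissible integers. The quotient $T_n/(n!\,\rho^{-n}n^{\alpha-1})$ converges along these integers if and only if $(\rho-x)^\alpha T(x)$ converges as $x\uparrow\rho$. The two limits are then $d\kappa\rho^{-\alpha}/\Gamma(\alpha)$ and $\kappa$, where $\kappa$ is the positive root of
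\[
\sum_{(j-1)\alpha=b}\frac{\varphi_{b,j}\,\kappa^{j-1}}{\alpha^{\overline b}}=1.
\]
\end{theorem}

\begin{remark}
For $k$-labelled trees with maximal out-degree $j\ge2$ we obtain $\alpha=k/(j-1)$, for every $k$. For strict-binary bilabelled trees we get $\alpha=2$, $d=4$ and $\kappa=6$, in agreement with the Weierstrass-$\wp$ solution of \cite{KP}. The theorem also gives the order of growth conjectured in \cite{BW}. Real estimates like \eqref{eq:real} below are classical for $y^{(k)}=y^p$, compare \cite{Kozlov}.
\end{remark}

\begin{proof}
Fix a branching type $(b,j)$ with $b=(j-1)\alpha$.

\emph{Step 1: the real axis.} For $0<x<x+h<\rho$, equation \eqref{eq:int} gives $T(x+h)\ge\varphi_{b,j}T(x)^jh^b/b!$. So $T$ at least doubles when $x$ increases by $CT(x)^{-1/\alpha}$. Summing a geometric series, we find $\rho-x\le CT(x)^{-1/\alpha}$. In particular $\rho<\infty$. Multiplying each $\varphi_k$ by $\rho^k$, we may assume that $\rho=1$. Cauchy's inequality then gives $T^{(k)}(x)=O((1-x)^{-\alpha-k})$ for each $k$.

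Suppose that $h^\alpha T(1-h)\to0$ along some sequence $h\to0$. The functions $f_h(s)=h^\alpha T(1-2h+hs)$ then tend to zero uniformly on $|s|\le1$. They satisfy
\[
f_h^{(B)}=\sum_{k,l}\varphi_{k,l}\,h^{k-(l-1)\alpha}D_s^{B-k}f_h^{\,l}.
\]
All exponents of $h$ that occur are non-negative, and the limiting equation has the solution $0$. By continuous dependence on data and parameters, $f_h$ extends to a solution on $[0,3]$ for small $h$. Then $T$ is regular at $1$, which contradicts Pringsheim's theorem. Hence
\begin{equation}\label{eq:real}
T(x)\asymp(1-x)^{-\alpha}\qquad(x\uparrow1).
\end{equation}

It follows that $\sum_{n\le m}t_n\asymp m^\alpha$. For the upper bound take $x=e^{-1/m}$. For the lower bound take a large constant $K$ in
\[
\sum_{n\le m}t_n\ge T(e^{-K/m})-e^{-K/2}\,T(e^{-K/(2m)}).
\]
Consequently there is a constant $\eta\in(0,1)$ with
\begin{equation}\label{eq:block}
\sum_{\eta m<n\le m}t_n\asymp m^\alpha\qquad(m\to\infty).
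\end{equation}

\emph{Step 2: analytic continuation.} Let $\theta\ne0$ be small, and put $m=1/|\theta|$ and $x=1-|\theta|$. Let $0\le k\le B$. By \eqref{eq:block} we have $T^{(k)}(x)\asymp m^{\alpha+k}$, and each of the ranges $\eta m<n\le m$ and $\eta^3m<n\le\eta^2m$ contributes at least a fixed proportion of this sum. For $n$ and $n'$ in the two ranges, $|(n-n')\theta|$ lies in $[\eta-\eta^2,1]$. Hence there are constants $\eps_1,\eps_2>0$ such that
\[
|T^{(k)}(xe^{i\theta})|\le(1-\eps_1)T^{(k)}(x)\le T^{(k)}(x-2\eps_2|\theta|),\qquad 0\le k<B.
\]
The second inequality uses convexity and $T^{(k+1)}(x)\le Cm\,T^{(k)}(x)$.

By (M), $T$ continues to the disc of radius $(1+\eps_2)|\theta|$ about $xe^{i\theta}$, and is bounded there by $T(1-\eps_2|\theta|)=O(|\theta|^{-\alpha})$. These continuations are compatible, since a non-empty intersection of two such discs is convex and meets the unit disc. For $|z|\le1-|\arg z|$ we use $|T(z)|\le T(|z|)$. Altogether, $T$ is analytic and $O(|1-z|^{-\alpha})$ near $1$ in the region $|z|<1+\eps_2|\arg z|$.

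If $e^{id\theta}\ne1$, the properties of $S$ give $|T^{(k)}(e^{i\theta}/2)|<T^{(k)}(1/2)$ for all $k$. Then (M), with $x_0$ slightly smaller than $1/2$, shows that $T$ is regular at $e^{i\theta}$. Since $z^{-b_0}T(z)$ is a function of $z^d$, the $O$-transfer theorem \cite[Theorem~VI.3]{FS} now gives $t_n=O(n^{\alpha-1})$.

\emph{Step 3: the lower bound.} Take any sequence of admissible $m\to\infty$. By Step~2 and Montel's theorem, along a subsequence $m^{-\alpha}T(e^{-s/m})$ converges locally uniformly in a sector $|\arg s|<\pi/2+2\eps_3$. The limit $Y(s)$ is $O(|s|^{-\alpha})$. Let $\mathcal H$ be the boundary of $\{|s|\ge1,\ |\arg s|\le\pi/2+\eps_3\}$, oriented upwards. Cauchy's formula and dominated convergence give
\begin{equation}\label{eq:local}
m^{1-\alpha}t_n\longrightarrow f(x):=\frac d{2\pi i}\int_{\mathcal H}Y(s)e^{sx}\,ds
\end{equation}
whenever $n$ is admissible and $n/m\to x>0$.

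The function $f$ is real analytic and non-negative on $(0,\infty)$. By \eqref{eq:block} it is not identically zero, so it is positive outside a discrete set. From \eqref{eq:int} we have $\fall mb\,t_m\ge\varphi_{b,j}[z^{m-b}]T^j$, and $m-b\equiv jb_0\pmod d$. Since $b+\alpha=j\alpha$, Fatou's lemma yields
\[
f(1)\ge\varphi_{b,j}\,d^{1-j}f^{*j}(1)>0,
\]
where $f^{*j}$ is the $j$-fold convolution. The sequence was arbitrary, so $\liminf m^{1-\alpha}t_m>0$ along the admissible integers.

\emph{Step 4: limits.} Suppose that $(1-x)^\alpha T(x)\to\kappa$. Then $\kappa>0$ by \eqref{eq:real}, and inserting this into \eqref{eq:int} gives the stated equation for $\kappa$. Every limit $Y$ equals $\kappa s^{-\alpha}$, so $f(1)=d\kappa/\Gamma(\alpha)$ in \eqref{eq:local}. Conversely, if $n^{1-\alpha}t_n$ converges along the admissible integers, then summation shows that $(1-x)^\alpha T(x)$ converges.
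\end{proof}

\section{Multiway increasing trees and reverse engineering}

\subsection{Combinatorial description}
Let $c_1,\dots,c_B$ be positive numbers with sum $1$. Let $x_1,\dots,x_{B-1}$ be positive, and put $x_0=1$ and $x_B=0$. The \emph{multiway family} with these parameters is defined by
\[
\varphi_b(t)=b!\,\big(c_b(1+t)^{b+1}+x_b\big),\qquad 1\le b\le B.
\]
As in a multiway search tree, a node with $b$ labels has $b+1$ positions for children. The numbers $x_b$ affect only the weights of the leaves. Here $\alpha=d=\kappa=1$, so \eqref{eq:standard} can only take the form $T_n\sim n!\,\rho^{-n-1}$.

The function $y=1+T$ satisfies $y=\sum_{b\ge0}x_bz^b+\sum_{b\ge1} b!\,c_bI^by^{b+1}$. Equivalently, $y=y_1$ in the system
\[
y_b'=y_{b+1}+b!\,c_b\,y_1^{b+1},\qquad y_b(0)=(b-1)!\,x_{b-1},\qquad y_{B+1}=0.
\]
For a parameter $\varrho>0$ we substitute $z=\varrho(1-e^{-\tau})$ and $U_b=(\varrho-z)^by_b/(b-1)!$. This gives the autonomous system
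\begin{equation}\label{eq:U}
\dot U_b=b\,\big(U_{b+1}-U_b+c_bU_1^{b+1}\big),\qquad U_b(0)=\varrho^bx_{b-1},\qquad U_{B+1}=0.
\end{equation}
It has the equilibrium $U^\circ_b=c_b+\dots+c_B$, with $U_1^\circ=1$.

For $a\in\C^{N+1}$ we write $r_j=|a_j|^2$ and $|r|=r_0+\dots+r_N=|a|^2$.

\begin{theorem}\label{thm:reverse}
Let $M^0$ be a rational matrix with rows and columns indexed by $0,\dots,N$. There are an integer $B$, positive rationals $\omega_0,\dots,\omega_N$ and constants $C,q,a_*>0$ such that the following holds for every rational matrix $M$ sufficiently close to $M^0$. There exist
\begin{itemize}
\item positive rationals $c_1,\dots,c_B$ with sum $1$,
\item real quadratic forms $Q_0,\dots,Q_N$, with coefficients bounded by $C$ and with $Q_0(1,0,\dots,0)\le-q$,
\item rational functions $x_1,\dots,x_{B-1}$ over $\Q$ in $N+1$ variables,
\end{itemize}
with these properties. For each $a^0\in\R^{N+1}$ with $0<|a^0|<a_*/2$, the numbers $x_b(a^0)$ are positive, and there is a smooth curve $a(\tau)$ in $\C^{N+1}\setminus\{0\}$ with $|a(0)-a^0|\le C|a^0|^6$ and
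\begin{equation}\label{eq:LV}
\big|\dot r_j-r_j\big((Mr)_j+Q_j(r)\big)\big|\le C\,r_j^{1/2}|r|^3,\qquad0\le j\le N.
\end{equation}
Either the curve ends at the first time at which $|a|=a_*$, or it is defined and satisfies $|a|<a_*$ for all $\tau\ge0$.

In the second case, consider the multiway family with parameters $c_b$ and $x_b(a^0)$. The solution of \eqref{eq:U} with $\varrho=\rho$ satisfies
\begin{equation}\label{eq:Ua}
C^{-1}|a(\tau)|\le|U(\tau)-U^\circ|\le C|a(\tau)|,
\end{equation}
and the counting sequence satisfies
\begin{equation}\label{eq:coeff}
\frac{T_n\,\rho^{n+1}}{n!}=1+2\re\sum_{j=0}^N\frac{a_j(\log n)}{\Gamma(1+i\omega_j)}+O\Big(|a(\log n)|^2+\frac1n\Big).
\end{equation}
\end{theorem}

\begin{remark}
Thus the normalized counting sequence oscillates in $\log n$. To leading order, the squared amplitudes of the oscillations obey the Lotka--Volterra system $\dot r_j=r_j(Mr)_j$, which may be chosen at will.
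\end{remark}

The proof occupies the rest of this section. For a real sequence $c=(c_b)_{b\ge1}$, not necessarily of sum $1$, put $\|c\|_p=\sum_b|c_b|b^p$ and
\begin{gather*}
K_b(\lambda)=\prod_{k=1}^b\frac k{\lambda+k},\qquad L_m(\lambda)=\sum_bc_b\binom{b+1}mK_b(\lambda),\\
\chi(\lambda)=\sum_bc_b-L_1(\lambda).
\end{gather*}
The functions $L_m$ and $\chi$ depend linearly on $c$, and $\chi(1)=0$. For $0<\delta<1$ and $\re\lambda\ge-\delta$ we have $|K_b(\lambda)|\le K_b(-\delta)\asymp b^\delta$. Therefore
\begin{equation}\label{eq:norm}
\sup_{\re\lambda\ge-\delta}|L_m(\lambda)|\le C_{m,\delta}\,\|c\|_{m+\delta}.
\end{equation}
For a multiway family, the Jacobian $J$ of \eqref{eq:U} at $U^\circ$ is a bidiagonal matrix plus a matrix of rank one. Its characteristic polynomial is $(\lambda+1)\cdots(\lambda+B)\chi(\lambda)$.

\subsection{Prescribing the frequencies}
We take $\omega_j=7^j\omega$, where $\omega>0$ is a small rational with $\omega_N<1/2$. Then
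\begin{equation}\label{eq:nonres}
\sum_jk_j\omega_j\ne0\quad\text{for all integers $k_j$ with }0<\sum_j|k_j|\le6.
\end{equation}
We call $c$ \emph{critical} if the zeros of $\chi$ in $\re\lambda\ge0$ are exactly $1,\pm i\omega_0,\dots,\pm i\omega_N$ and all of them are simple.

\begin{lemma}\label{lem:spec}
If $\omega$ is small enough, there is a sequence $c^\infty$ of positive numbers with $\|c^\infty\|_{1+\omega/2}<\infty$ and the following property. Every real sequence $c$ that is sufficiently close to $c^\infty$ in this norm, and satisfies $\chi(i\omega_j)=0$ for all $j$, is critical.
\end{lemma}

\begin{proof}
Consider the rational function
\[
\chi^\infty(\lambda)=\frac{\lambda-1}{\lambda+1/2}\prod_{j=0}^N\Big(1+\frac{4\omega_j^4}{(\lambda+\omega_j)^4}\Big),
\]
whose zeros are $1$, $\pm i\omega_j$ and $(-2\pm i)\omega_j$. We expand it in $\zeta=1/(1+\lambda)$, using
\[
\frac{\lambda-1}{\lambda+1/2}=1-3\sum_{k\ge1}2^{-k}\zeta^k,\qquad\frac1{\lambda+\omega_j}=\frac\zeta{1-(1-\omega_j)\zeta}.
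\]
The product over $j$ equals $1+\sum_k\eta_k\zeta^k$, with $\eta_0=0$ and $\eta_k\ge0$. Thus $1-\chi^\infty=\sum_{k\ge1}\beta_k\zeta^k$, where
\[
\beta_k\ge3\cdot2^{-k}+\tfrac32\eta_{k-1}-\eta_k.
\]

The series $\sum\eta_k\zeta^k$ is a positive combination of series $\zeta^l\prod_{k=1}^l(1-t_k\zeta)^{-1}$, with $l\le4(N+1)$ and $0<t_k<1$. The complete homogeneous polynomials $h_n(t_1,\dots,t_l)$ satisfy
\[
nh_n=\sum_kt_k\,\partial_kh_n\le\sum_k\partial_kh_n=(n+l-1)h_{n-1}.
\]
Hence $\eta_k\le\frac32\eta_{k-1}$ for $k\ge12(N+1)$. The finitely many remaining $\eta_k$ tend to zero with $\omega$. For small $\omega$ we therefore have $\beta_k>0$ for all $k$.

Define $c^\infty$ by
\[
\sum_{b\ge1}b(b+1)c_b^\infty w^{b-1}=\sum_{k\ge1}\frac{\beta_k}{(k-1)!}\Big(\log\frac1{1-w}\Big)^{k-1}.
\]
All $c_b^\infty$ are positive. Multiply by $(1-w)^\lambda$, with real $\lambda>-\omega$, and integrate over $[0,1]$. By Tonelli's theorem, $L_1(\lambda)=\sum_k\beta_k\zeta^k=1-\chi^\infty(\lambda)$.

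The choice $\lambda=1$ gives $\sum_b c_b^\infty=1$, and $\lambda=-\omega/2$ gives $\|c^\infty\|_{1+\omega/2}<\infty$. So the function $\chi$ of $c^\infty$ equals $\chi^\infty$ on $\re\lambda\ge-\omega/2$. It is bounded away from zero on the boundary of this half-plane and near infinity. By \eqref{eq:norm} and Rouch\'e's theorem, the function $\chi$ of any nearby sequence has exactly $2N+3$ zeros in the half-plane, counted with multiplicity. The claim follows.
\end{proof}

Rare nodes with very many labels allow us to change $L_m$ while hardly changing $L_1,\dots,L_{m-1}$.

\begin{lemma}\label{lem:far}
Let $m\ge1$, and let complex numbers $\zeta_\sigma$ be given for finitely many $\sigma>0$. There are finitely supported non-negative sequences for which $\|c\|_{m-1/2}$ and all the differences $L_m(i\sigma)-\zeta_\sigma$ are arbitrarily small.
\end{lemma}

\begin{proof}
Choose the constant $g_0$ so large that
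\[
g(x)=g_0+2\re\sum_\sigma\frac{m!\,\zeta_\sigma}{\Gamma(1+i\sigma)}\,e^{i\sigma x}\ge0\qquad(x\in\R).
\]
Put $c_b=g(\log b)/(b^{m+1}\log n)$ for $n\le b\le n^2$, and $c_b=0$ otherwise. Then $\|c\|_{m-1/2}\to0$ as $n\to\infty$. Since $K_b(i\sigma)=\Gamma(1+i\sigma)b^{-i\sigma}(1+O(1/b))$,
\[
L_m(i\sigma)=\frac{\Gamma(1+i\sigma)}{m!\,\log n}\int_{\log n}^{2\log n}g(x)e^{-i\sigma x}\,dx+o(1)\longrightarrow\zeta_\sigma.\qedhere
\]
\end{proof}

\subsection{Prescribing the normal form}
We work with polynomials in the $a_j$ and $\bar a_j$, modulo terms of degree at least six. The \emph{frequency} of $\prod_j a_j^{k_j}\bar a_j^{l_j}$ is $\sum_j(k_j-l_j)\omega_j$. By \eqref{eq:nonres}, the monomials of frequency $\omega_j$ are the products of $a_j$ with monomials in $r$.

Given complex linear forms $p_j(r)$ and quadratic forms $\tilde p_j(r)$, let $\cD$ be the derivation that commutes with complex conjugation and satisfies
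\[
\cD a_j=a_j\big(i\omega_j+p_j(r)+\tilde p_j(r)\big).
\]
It preserves frequencies. On terms of frequency $\sigma$ it acts as $i\sigma+\mathcal N$, where $\mathcal N$ raises degrees by at least two. So if $f$ is rational and has no pole on the imaginary axis, then $f(\cD)$ acts on these terms as $f(i\sigma)+f'(i\sigma)\mathcal N+\frac12f''(i\sigma)\mathcal N^2$.

Let $c$ be finitely supported and critical. We look for $p_j$, $\tilde p_j$ and a real-valued polynomial $v=v_1+\dots+v_5$ such that
\begin{equation}\label{eq:formal}
\chi(\cD)\,v=\sum_{m=2}^5L_m(\cD)\,v^m.
\end{equation}
Here $v_k$ is homogeneous of degree $k$, $v_1=\sum_j(a_j+\bar a_j)$, and $v_2,\dots,v_5$ have no terms of frequency $\pm\omega_j$.

Equation \eqref{eq:formal} can be solved uniquely, degree by degree. At a frequency $\sigma\ne\pm\omega_j$, the new terms of $v_k$ appear with the factor $\chi(i\sigma)\ne0$. At the frequency $\omega_j$, the new unknown is $a_jp_j$ in degree three and $a_j\tilde p_j$ in degree five, and it appears with the factor $\chi'(i\omega_j)\ne0$. All other terms are known from lower degrees, and the equations at $\sigma$ and $-\sigma$ are conjugate.

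The coefficients of the solution are therefore rational functions of finitely many values, on the imaginary axis, of $\chi$, the $L_m$ and their derivatives. They lie in $\Q(i)$ if $c$ is rational, and they do not change if $c$ is multiplied by a positive constant.

Put $Q_j=2\re\tilde p_j$. The function $L_5$ enters only through $v_1^5$, in which $a_0^3\bar a_0^2$ has coefficient $10$. Hence
\begin{equation}\label{eq:quintic}
Q_0(1,0,\dots,0)=20\re\frac{L_5(i\omega_0)}{\chi'(i\omega_0)}+\big(\text{terms involving only }\chi,L_2,L_3,L_4\big).
\end{equation}

\begin{prop}\label{prop:weights}
Let $M^0$ be rational. There are an integer $B$ and a continuous map $M\mapsto c(M)\in(0,\infty)^B$, defined near $M^0$, with the following properties. The sequence $c(M)$ is critical, has sum $1$, and is rational if $M$ is. Moreover,
\[
2\re p_j(r)=(Mr)_j\quad(0\le j\le N),\qquad Q_0(1,0,\dots,0)<0.
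\]
\end{prop}

\begin{proof}
By \eqref{eq:nonres}, the numbers $\omega_j$, $2\omega_j$ and $\omega_j\pm\omega_k$ with $j>k$ are positive and distinct. Define
\[
H_{2\omega_j}=iM_{jj},\qquad H_{\omega_j\pm\omega_k}=\tfrac i4(M_{jk}\pm M_{kj})\quad(j>k).
\]
We impose the following three groups of equations on $c$, for all $j$ and for all $\sigma$ for which $H_\sigma$ is defined:
\begin{equation}\label{eq:linear}
\begin{aligned}
&\text{(1)}\quad\chi(i\omega_j)=0,\\
&\text{(2)}\quad L_2(i\omega_j)+\tfrac i4\chi'(i\omega_j)=0,\qquad L_2(i\sigma)-H_\sigma\chi(i\sigma)=0,\\
&\text{(3)}\quad L_3(i\omega_j)=0.
\end{aligned}
\end{equation}
Taking real and imaginary parts, we write them as $E_Mc=0$. The linear map $E_M$ has a finite-dimensional target, and its coefficients are rational if $M$ is.

Suppose that $c$ is critical and $E_Mc=0$. Put $H(\sigma)=L_2(i\sigma)/\chi(i\sigma)$. Then $H(-\sigma)=\overline{H(\sigma)}$, and in particular $H(0)$ is real. In degree two, \eqref{eq:formal} says that $v_2$ arises from $v_1^2$ by multiplying the terms of frequency $\sigma$ by $H(\sigma)$. In degree three, it says that $\chi'(i\omega_j)a_jp_j$ equals $L_2(i\omega_j)$ times the part of $2v_1v_2$ of frequency $\omega_j$. Thus
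\[
p_j=-\frac i2\Big(2H(0)|r|+H(2\omega_j)r_j+2\sum_{k\ne j}\big(H(\omega_j+\omega_k)+H(\omega_j-\omega_k)\big)r_k\Big).
\]
So $2\re p_j$ is the imaginary part of the bracket, which equals $(Mr)_j$.

It remains to solve \eqref{eq:linear} with positive numbers. Write $E=E_{M^0}$. By \eqref{eq:norm}, adding a sequence from Lemma~\ref{lem:far} with $m\in\{1,2,3\}$ brings the left-hand sides of group $(m)$ as close as we wish to any prescribed values, while changing the earlier groups as little as we wish. The image of $E$ on finitely supported sequences is therefore dense, and so it is the whole target. Fix $B_0$ such that $E$ is onto already on the sequences supported in $[1,B_0]$. A small value of $Ec$ can then be \emph{corrected} to zero by a small change of $c_1,\dots,c_{B_0}$.

Start with a long truncation of $c^\infty$. It nearly satisfies group (1). Add sequences from Lemma~\ref{lem:far}, first with $m=2$ and then with $m=3$, so that groups (2) and (3) are nearly satisfied as well, and correct. The result $c$ is finitely supported, satisfies $Ec=0$, and is as close to $c^\infty$ in $\|\cdot\|_{1+\omega/2}$ as we wish. So we may assume that it is non-negative, positive on $[1,B_0]$, and critical by Lemma~\ref{lem:spec}.

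Next add a sequence from Lemma~\ref{lem:far} with $m=5$ and $\zeta_{\omega_0}=-t\chi'(i\omega_0)$, and correct again. The total change is arbitrarily small in $\|\cdot\|_{9/2}$. By \eqref{eq:norm} and \eqref{eq:quintic}, the value $Q_0(1,0,\dots,0)$ changes by $-20t+o(1)$. It becomes negative if $t$ is fixed large enough.

Let $[1,B]$ contain the support. Adding small positive numbers and correcting once more makes $c_1,\dots,c_B$ positive. All the properties obtained are open in the kernel of $E$ on $\R^B$. This kernel is a rational subspace, so we may take $c$ rational.

For $M$ near $M^0$, the map $E_M$ is still onto on $\R^B$. Let $c(M)$ be the orthogonal projection of $c$ onto its kernel, normalized to have sum $1$.
\end{proof}

\subsection{Choosing the weights of the leaves}
\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Take $c=c(M)$ from Proposition~\ref{prop:weights}. All objects below can be chosen to depend continuously on $c$, so all constants are uniform for $M$ near $M^0$.

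\emph{Step 1: coordinates.} Define real-valued polynomials of degree at most five by $W_{B+1}=0$ and
\[
W_b=b\,(\cD+b)^{-1}\big(W_{b+1}+c_b((1+v)^{b+1}-1)\big).
\]
By \eqref{eq:formal} we have $W_1=\sum_{m\ge1}L_m(\cD)v^m=v$. Hence $\cD W$ agrees, up to $O(|a|^6)$, with the vector field \eqref{eq:U} at the point $U^\circ+W(a)$.

In particular, the coefficient of $a_j$ in $W$ is an eigenvector of $J$ for the eigenvalue $i\omega_j$, with first entry $1$. The vector $\mathbf e=(bU_b^\circ)_b$ is an eigenvector for the eigenvalue $1$. Since $c$ is critical, all eigenvalues other than $1$ and $\pm i\omega_j$ have negative real part. On their invariant subspace we choose a Euclidean norm with $\langle Jw,w\rangle\le-\eps_0|w|^2$. With $w$ in this subspace and $\nu\in\R$, the equation
\[
U=U^\circ+W(a)+h,\qquad h=w+\nu\mathbf e,
\]
defines local coordinates $(a,w,\nu)$.

In these coordinates \eqref{eq:U} reads
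\[
W'(a)(\dot a-\cD a)+(\dot h-Jh)=O\big(|a|^6+|a||h|+|h|^2\big).
\]
Choose $a_*$ small and let
\[
\mathcal R=\{0<|a|\le a_*,\ |w|\le|a|^5,\ |\nu|\le|a|^5\}.
\]
The derivative of the coordinate map has a bounded inverse. So in $\mathcal R$ we have
\[
\dot a=\cD a+O(|a|^6),\qquad\dot w=Jw+O(|a|^6),\qquad\dot\nu=\nu+O(|a|^6).
\]
The first equation implies \eqref{eq:LV}. It also gives $\frac d{d\tau}|a|=O(|a|^3)$, so $a$ does not reach zero in finite time. For small $a_*$, the flow therefore crosses the face $|w|=|a|^5$ strictly inwards, and the two faces $\nu=\pm|a|^5$ strictly outwards.

\emph{Step 2: finding the radius of convergence.} Put $U^0=U^\circ+W(a^0)$ and
\[
x_{b-1}(a^0)=U_b^0/(U_1^0)^b,\qquad 1\le b\le B.
\]
These are rational functions over $\Q$ of the real vector $a^0$. They are positive for small $a^0$, and $x_0=1$.

Let $\varrho=(1+t)U_1^0$ with $|t|\le2|a^0|^5$. The initial value in \eqref{eq:U} is then $U_b(0)=(1+t)^bU_b^0$, so $U(0)=U^0+t\mathbf e+O(|a^0|^6)$. Its coordinates are $(a^0,0,t)+O(|a^0|^6)$. Hence there is an interval of values of $t$ for which $U(0)$ traces an arc in $\mathcal R$ joining the two faces $\nu=\pm|a|^5$.

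For each sign, consider the set of those $t$ in this interval whose orbit first leaves $\mathcal R$ through the face of that sign, with $|a|<a_*$ up to and including the exit time. These two sets are disjoint and non-empty, and they are relatively open by transversality. So some $t$ belongs to neither. Its orbit stays in $\mathcal R$ for ever or until $|a|=a_*$. This orbit defines the curve $a(\tau)$.

Suppose that $|a|<a_*$ for all $\tau\ge0$. Then \eqref{eq:Ua} holds. The function $y(z)=U_1/(\varrho-z)$ is analytic along $[0,\varrho)$ and unbounded at $\varrho$. By Pringsheim's theorem, $\varrho=\rho$.

\emph{Step 3: coefficients.} On $[0,\infty)$ the orbit stays within $Ca_*$ of the equilibrium. For small $a_*$ it therefore extends to a bounded analytic solution on the half-strip $\re\tau\ge-1$, $|\im\tau|\le\pi$. So $y$ is analytic in $|z|\le3\rho/2$, slit along $[\rho,3\rho/2]$. With $a=a(\log n)$, Gronwall's inequality gives, in the half-strip,
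\[
U_1(\log n+\sigma)=1+\sum_j\big(a_je^{i\omega_j\sigma}+\bar a_je^{-i\omega_j\sigma}\big)+O\big(|a|^2e^{C|\sigma|}\big).
\]
Apply Cauchy's formula to $y$, with $z=\rho(1-s/n)$ and $\sigma=-\log s$, along the Hankel contour at distance $1$ from the negative $s$-axis. The error term is $O(|a|^2|s|^C)$, and the kernel $(1-s/n)^{-n-1}$ decays exponentially in $|s|$. The main terms are evaluated by $[z^n](1-z)^{-1-i\omega}=n^{i\omega}/\Gamma(1+i\omega)+O(1/n)$. This yields \eqref{eq:coeff}.
\end{proof}

\section{Counter machines and differential equations}

Equation \eqref{eq:LV} contains an error term that we do not control. We therefore need a simulation that tolerates perturbations of all its coefficients.

\subsection{Piecewise linear maps}
A \emph{two-counter machine} has finitely many states and two counters with values in $\{0,1,2,\dots\}$. The current state $\st$, and the pair $e\in\{0,1\}^2$ that records which counters are positive, determine the next state and increments $\Delta_1(\st,e),\Delta_2(\st,e)\in\{-1,0,1\}$. A counter with value zero is never decreased. The halting state $\halt$ is absorbing. On input $\iota$, the machine starts in a state $\st_0$ with counters $(\iota,0)$.

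By Minsky's theorem \cite[Chapter~14]{Minsky} there is a universal machine of this kind: from any Turing machine one can compute an input $\iota$ on which it reaches $\halt$ if and only if the Turing machine halts. We fix such a machine.

We encode configurations by vectors $\bz=(u,(p_\st)_\st,w_1,w_2)$, where $u$ serves as the unit, and we use the maximum norm. Put
\[
\langle x\rangle_1=\min(u,\max(0,3x-u)),\qquad\langle x\rangle_0=u-\langle x\rangle_1,
\]
and $I_{\st,e}=\min(\langle p_\st\rangle_1,\langle w_1\rangle_{e_1},\langle w_2\rangle_{e_2})$. Define the map $\Phi$ by
\[
u\mapsto2u,\qquad p_{\st'}\mapsto2\sum_{(\st,e)\to\st'}I_{\st,e},\qquad w_l\mapsto2w_l+2\sum_{\st,e}\Delta_l(\st,e)I_{\st,e}.
\]
Differences of maxima of rational linear forms are closed under rational linear combinations, maxima and minima. So each coordinate of $\Phi$ can be written as
\[
\Phi_l=\max_{\ell\in\mathcal P_l}\ell-\max_{\ell\in\mathcal Q_l}\ell,
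\]
with finite non-empty sets $\mathcal P_l$ and $\mathcal Q_l$ of rational linear forms.

\begin{lemma}\label{lem:PL}
Let $E\ge1$ and $u_0=6E(\iota+4)$. Let $\bz_0$ have $u=p_{\st_0}=u_0$ and $w_1=\iota u_0$, and all other coordinates zero. Suppose that $\|\bz_{n+1}-\Phi(\bz_n)\|\le E$ for all $n<k$. If the machine is in state $\st_k$ with counters $n_1,n_2$ after $k$ steps, then the coordinates of $\bz_k$ satisfy
\[
|u-2^ku_0|\le2^kE,\qquad|p_\st-u\,\mathbf 1_{\st=\st_k}|\le2E,\qquad|w_l/u-n_l|\le\tfrac13.
\]
\end{lemma}

\begin{proof}
The first estimate is immediate, and it gives $u\ge23E$. We prove the others by induction. If they hold at step $k$, then $I_{\st,e}=u$ for the true pair $(\st,e)$, and $I_{\st,e}=0$ for all other pairs. This gives the second estimate at step $k+1$.

In that step $w_l/u$ changes by the correct increment, up to an error of at most $E(\iota+k+3)/(2^ku_0)$. These errors sum to at most $E(2\iota+8)/u_0=1/3$.
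\end{proof}

\subsection{Exponential systems}
\begin{prop}\label{prop:sim}
There are a real coordinate space with a distinguished coordinate $\ell_0=\beta$, rational linear forms $\ell_1=0,\ell_2,\dots,\ell_N$ that do not involve $\beta$, rational vectors $V_1,\dots,V_N$, a constant $\delta\in(0,1/4)$, and points $\Xi^\iota$ computable from $\iota$, with the following property.

Let $0\le\eps\le1$, and let $V_0$ be $1+\eps$ times the unit vector in direction $\beta$. Let $\Xi$ solve
\begin{equation}\label{eq:exp}
\frac{d\Xi}{dt}=\sum_{m=0}^N\theta_m(t)\,e^{\ell_m(\Xi)}\,V_m,\qquad\Xi(0)=\Xi^\iota,
\end{equation}
on an interval $[0,t_1)$, where the $\theta_m$ are $C^1$ functions with
\begin{equation}\label{eq:var}
|\theta_m(0)-1|+\int_0^{t_1}|\theta_m'(t)|\,dt\le\delta.
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $\ell_1(\Xi),\dots,\ell_N(\Xi)$ are bounded on bounded subsets of $[0,t_1)$;
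\item[(ii)] if the machine does not halt on $\iota$, then $\beta\le-3$ throughout;
\item[(iii)] if the machine halts on $\iota$, then $t_1<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The coordinates of $\Xi$ are $\log X$, $\log Y$, $\log G$, $\phi$, $g$, two copies $\xi$ and $\eta$ of the vector $\bz$, and $\beta$. Put $\Gamma_\pm=e^{\pm2\phi-g}$. In the following equations, each occurrence of $\theta$ stands for a different one of the functions $\theta_m$:
\begin{gather*}
X'=2\theta-\theta Y,\qquad Y'=\theta X-2\theta,\qquad G'=\theta G,\\
\phi'=\theta GX-\theta GY,\qquad g'=\theta G,\\
\eta_l'=\Gamma_+\Big(\sum_{\ell\in\mathcal P_l}\theta e^{\ell(\xi)-\eta_l}-\sum_{\ell\in\mathcal Q_l}\theta e^{\ell(\xi)}\Big),\\
\xi_l'=\Gamma_-\Big(\sum_{\ell\in\mathcal P_l}\theta e^{\ell(\eta)-\xi_l}-\sum_{\ell\in\mathcal Q_l}\theta e^{\ell(\eta)}\Big),\\
\beta'=-\theta+\theta e^{2p_\halt-u}+(1+\eps)\theta_0e^\beta.
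\end{gather*}
In the last line, $p_\halt$ and $u$ are coordinates of $\xi$. After division of the first three equations by $X$, $Y$ and $G$, the system has the form \eqref{eq:exp}. The initial values are
\[
X=2,\quad Y=1,\quad G=g=G_0,\quad\phi=0,\quad\xi=\eta=\bz_0,\quad\beta=-3.
\]
Here $\bz_0$ is as in Lemma~\ref{lem:PL}, $Z_k=4^{k+1}(\iota+2)u_0$ and $G_0=C_1Z_0$. The integers $E$ and $C_1$ will depend only on $\Phi$.

\emph{Step 1: the clock.} Write the first two equations as $X'=2\vartheta_1-\vartheta_2Y$ and $Y'=\vartheta_3X-2\vartheta_4$. The quantity
\[
\mathcal E=\vartheta_3(X-2\vartheta_4/\vartheta_3)^2+\vartheta_2(Y-2\vartheta_1/\vartheta_2)^2
\]
satisfies $|\mathcal E'|\le C(1+\mathcal E)\sum_k|\vartheta_k'|$. By \eqref{eq:var} we get $\mathcal E=1+O(\delta)$. Thus the vector $(2-Y,X-2)$ has length $1+O(\delta)$, and its polar angle $\psi$ satisfies $\psi(0)=0$ and $\psi'=1+O(\delta)$.

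Both $\phi-G(X-2)$ and $g-G$ vanish initially and have derivative $O(\delta G)$. So both are $O(\delta G)$, and
\[
\log\Gamma_\pm=G\,\big(\pm2\sin\psi-1+O(\delta)\big).
\]
All implied constants are absolute. We now fix $\delta$ small.

Call the time interval on which $k\pi\le\psi\le(k+1)\pi$ \emph{round} $k$. Its length lies between $3$ and $4$, and on it $G\ge4^kG_0=C_1Z_k$. In an even round, $\Gamma_-\le e^{-G/2}$ throughout, and $\Gamma_+\ge e^{G/2}$ for a time of at least $1/2$. In an odd round the two gates exchange their roles. All statements about rounds are understood up to time $t_1$.

\emph{Step 2: the registers.} Let $\bz_k$ be the value, at the start of round $k$, of $\xi$ if $k$ is even and of $\eta$ if $k$ is odd. We show by induction that both registers have norm at most $Z_k$ at the start of round $k$, and that $\|\bz_{k+1}-\Phi(\bz_k)\|\le E$. By symmetry we may take $k$ even.

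The equation for $\eta_l$ can be written as
\[
(e^{\eta_l})'=\Gamma_+S_l\,(e^{f_l}-e^{\eta_l}),\qquad S_l=\sum_{\ell\in\mathcal Q_l}\theta e^{\ell(\xi)},\quad e^{f_l}=\frac1{S_l}\sum_{\ell\in\mathcal P_l}\theta e^{\ell(\xi)}.
\]
So $e^{\eta_l}$ is a weighted average of its value at the start of the round and of values of $e^{f_l}$. The weight of the starting value is $\exp(-\int\Gamma_+S_l)$.

As long as $\|\xi-\bz_k\|\le1$, we have $|f_l-\Phi_l(\bz_k)|\le E-1$, for an integer $E$ depending only on $\Phi$. We also have $|\log S_l|\le CZ_k$ and $\|\eta\|\le CZ_k$. Therefore $\|\xi'\|\le e^{CZ_k-G/2}<1/4$ if $C_1$ is large. It follows that $\|\xi-\bz_k\|\le1$ during the whole round.

At the end of the round, $\int\Gamma_+S_l\ge\frac12e^{(C_1/2-C)Z_k}$. For large $C_1$ this gives $\|\bz_{k+1}-\Phi(\bz_k)\|\le E$. By Lemma~\ref{lem:PL}, both $\|\bz_k\|+1$ and $\|\bz_{k+1}\|$ are at most $Z_{k+1}$. This completes the induction, and (i) follows.

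\emph{Step 3: the halting signal.} Suppose that the machine does not halt. By Lemma~\ref{lem:PL} and the averaging property, the coordinates of $\xi$ satisfy $p_\halt\le2E+1$ and $u\ge23E-1$ at all times. Hence $2p_\halt-u\le-16$. At $\beta=-3$ we get $\beta'\le-\frac12+2e^{-16}+4e^{-3}<0$. This proves (ii).

Suppose that the machine halts and that $t_1=\infty$. In every sufficiently late even round we have $2p_\halt-u\ge16$, and so $\beta'\ge\frac12e^{16}-2$. At all times $\beta'\ge\frac12e^\beta-2$. Hence $\beta$ eventually exceeds $3$, and then it tends to infinity in finite time. This contradiction proves (iii).
\end{proof}

\section{Undecidable families of multiway increasing trees}

\subsection{Enumeration results}
For a multiway family $\mathcal T$, let $D_n$ be the out-degree of the root of a random tree with $n$ labels. We also consider the class of forests
\[
\mathcal F=\textsc{Set}\big(\mathcal Z^\Box\ast(1+\mathcal T)\big),\qquad F(z)=\sum_{n\ge0}F_n\frac{z^n}{n!}=\exp\int_0^zy(t)\,dt.
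\]
Each component consists of a node holding the smallest label of the component, with at most one tree of $\mathcal T$ attached to it.

\begin{theorem}\label{thm:main}
There are an integer $B$, positive rationals $c_1,\dots,c_B$ with sum $1$, a constant $\gamma>0$, and an algorithm that assigns positive rationals $x_1,\dots,x_{B-1}$ to every Turing machine, such that the resulting multiway family has the following properties.
\begin{enumerate}
\item[(a)] If the machine does not halt, then
\[
T_n\sim n!\,\rho^{-n-1},\qquad\mathbb P(D_n=b+1)\to c_b,\qquad F_n=n!\,\rho^{-n}n^{o(1)}.
\]
\item[(b)] If the machine halts, then $T_n\rho^{n+1}/n!$ does not converge, $D_n$ has no limit law, and $F_n=O(n!\,\rho^{-n}n^{-\gamma})$.
\end{enumerate}
In both cases $F$ has radius of convergence $\rho$.
\end{theorem}

\begin{remark}
The computation takes place in the ratios of the amplitudes in \eqref{eq:coeff}. While it runs, the amplitudes decay, so the error terms in \eqref{eq:LV} have a small total effect. If the machine halts, the oscillation with index $0$ suppresses the others and stays at a fixed order of magnitude.
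\end{remark}

\begin{proof}
Take the data of Proposition~\ref{prop:sim}, and an integer $\Lambda\ge1$ with $|\ell_j(V_m)|\le\Lambda$ for all $j\ge0$ and $m\ge1$. Define the matrix $M=M^\eps$ by
\[
M_{jm}=\ell_j(V_m)-3\Lambda\quad(m\ge1),\qquad M_{j0}=\ell_j(V_0)-1.
\]
Thus $M_{00}=\eps$ and $M_{j0}=-1$ for $j\ge1$. We apply Theorem~\ref{thm:reverse} to $M^0$. Its constants are then valid for all small rational $\eps>0$. Write $\Sigma=r_1+\dots+r_N$.

\emph{Step 1: a trapping region.} Let
\[
\mathcal K=\{0<r_0\le2\eps/q,\ \Sigma\le\eps^2r_0\}.
\]
In $\mathcal K$, inequality \eqref{eq:LV} gives
\[
\dot r_0=r_0^2\big(\eps+Q_0(1,0,\dots,0)\,r_0+O(\eps^{3/2})\big).
\]
On the face $\Sigma=\eps^2r_0$ it gives $\dot\Sigma=\Sigma r_0(-1+O(\eps^{1/2}))$.

For small $\eps$, the ratio $\Sigma/r_0$ therefore decreases strictly on this face. Furthermore, $\dot r_0<0$ where $r_0=2\eps/q$, and $\dot r_0\ge\eps r_0^2/2$ where $r_0\le\eps^2$. We fix a rational $\eps\in(0,1)$ for which this holds and for which $|r|<a_*^2$ on $\mathcal K$. A curve that enters $\mathcal K$ then stays there for ever, and it eventually satisfies $r_0\ge\eps^2$.

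This fixes $B$, the numbers $c_b$ and the rational functions $x_b$. From now on, constants $C$ do not depend on the machine or on the parameter $\mu$ introduced next.

\emph{Step 2: the algorithm.} Let $\mu>0$ be a small rational, independent of the machine. Given a Turing machine, compute the input $\iota$ and an integer $D\ge\max_j|\ell_j(\Xi^\iota)|$. Put $R_0=\mu e^{-3D}$, and compute positive rationals $a_j^0$ with
\[
\Big|\frac{(a_j^0)^2}{R_0\,e^{\ell_j(\Xi^\iota)}}-1\Big|\le\mu,\qquad0\le j\le N.
\]
The output consists of the numbers $x_b(a^0)$. We have $|a^0|^2\le C\mu e^{-2D}$, so Theorem~\ref{thm:reverse} applies when $\mu$ is small. Also $|a^0|^6\le C\mu\,a_j^0$ for all $j$.

\emph{Step 3: the computation.} Let $a(\tau)$ be the curve from Theorem~\ref{thm:reverse}. Define $s$, $t$, $R$ and $\Xi$ by
\[
\dot s=\Sigma,\qquad\dot t=R,\qquad\dot R=-(3\Lambda\Sigma+r_0)R,\qquad\dot\Xi=\sum_{m=0}^Nr_mV_m,
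\]
with initial values $0$, $0$, $R_0$ and $\Xi^\iota$. Put $\theta_j=r_j/(Re^{\ell_j(\Xi)})$. Then $\theta_j(0)=1+O(\mu)$, and $\Xi$, as a function of $t$, satisfies \eqref{eq:exp} exactly. By the choice of $M$,
\begin{equation}\label{eq:logder}
\frac d{d\tau}\log\big(Re^{\ell_j(\Xi)}\big)=(Mr)_j.
\end{equation}

Let $[0,\tau_1)$ be the maximal interval on which $|a|<a_*$, $\Sigma>\eps^2r_0$ and all $\theta_j\in(1/2,2)$. It is non-empty, because $\ell_1=0$ and $\beta(0)=-3$. On this interval, for all $j$,
\[
R\le\mu e^{-3D-3\Lambda s},\qquad r_j\ge\tfrac12Re^{-D-\Lambda s},\qquad|r|\le C\Sigma\le CRe^{D+\Lambda s}.
\]
Consequently
\begin{equation}\label{eq:decay}
|r|\le C\mu e^{-2\Lambda s},\qquad|r|^2\le C\mu\,r_j.
\end{equation}
From \eqref{eq:LV}, \eqref{eq:logder} and \eqref{eq:decay} we obtain
\[
\Big|\frac d{d\tau}\log\theta_j\Big|\le C\big(|r|^2+r_j^{-1/2}|r|^3\big)\le C|r|^2\le C\mu e^{-2\Lambda s}\,\dot s.
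\]
So each $\theta_j$ has total variation $O(\mu)$. We fix $\mu$ so small that \eqref{eq:var} holds, and that \eqref{eq:decay} gives $|r|\le\min(a_*^2/4,\eps/q)$. There are now two cases.

Suppose that $\tau_1<\infty$. Then $\Sigma=\eps^2r_0$ at time $\tau_1$, and $r(\tau_1)\in\mathcal K$. The machine halts, because otherwise Proposition~\ref{prop:sim}(ii) would give $r_0\le4e^{-3}r_1\le\Sigma$ on $[0,\tau_1]$.

Suppose that $\tau_1=\infty$. If $s$ were bounded, then $\int r_0\,d\tau\le s/\eps^2$ would be bounded too. Then $R$, and with it $\dot s=\Sigma$, would be bounded away from zero, which is absurd. Hence $s\to\infty$, and $r\to0$ by \eqref{eq:decay}. Since $ds/dt=\sum_{m\ge1}\theta_me^{\ell_m(\Xi)}$, Proposition~\ref{prop:sim}(i) shows that $t\to\infty$. By (iii), the machine does not halt.

In both cases $|a|<a_*$ for all $\tau\ge0$. By \eqref{eq:Ua} and Step~1 we conclude:
\begin{equation}\label{eq:dich}
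\begin{aligned}
&U(\tau)\to U^\circ&&\text{if the machine does not halt,}\\
&|U(\tau)-U^\circ|\ge\eps/C\ \text{ for all large }\tau&&\text{if it halts.}
\end{aligned}
\end{equation}

\emph{Step 4: the number of trees.} Put $v=U_1-1$, so that $(\rho-z)y(z)=1+v$. If the machine does not halt, then $v\to0$, and Theorem~\ref{thm:order} gives $T_n\sim n!\rho^{-n-1}$.

Suppose that it halts. By \eqref{eq:U}, the differences $\tilde U_b=U_b-U_b^\circ$ satisfy
\[
\frac{d}{d\tau}\tilde U_b=-b\,\tilde U_b+b\,\tilde U_{b+1}+O(|v|).
\]
Young's convolution inequality and downward induction on $b$ give
\[
\int_0^\tau|U-U^\circ|^2\le C\int_0^\tau v^2+O(1).
\]
By \eqref{eq:U} and Bernoulli's inequality,
\[
\frac d{d\tau}\sum_b\frac{U_b}b=\sum_bc_b(1+v)^{b+1}-(1+v)\ge\Big(\sum_bb\,c_b\Big)v+c_1v^2.
\]
The sum $\sum_b U_b/b$ is bounded. Together with \eqref{eq:dich}, this gives a constant $\gamma>0$, independent of the machine, such that
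\begin{equation}\label{eq:mean}
\int_0^\tau v\le-\gamma\tau+O(1).
\end{equation}
In particular, $(\rho-z)y(z)$ does not tend to $\kappa=1$. By Theorem~\ref{thm:order}, neither this function nor $T_n\rho^{n+1}/n!$ converges.

\emph{Step 5: the root degree.} For large $n$, the probability that the root has $b$ labels and out-degree $j$, where $1\le j\le b+1$, is
\[
b!\,c_b\binom{b+1}j\frac{[z^{n-b}]T^j}{\fall nb\,t_n}\asymp n^{j-1-b},
\]
by Theorem~\ref{thm:order}. So only $j=b+1$ contributes in the limit. If $t_n\sim\rho^{-n-1}$, this contribution tends to $c_b$.

Conversely, suppose that $D_n$ has a limit law. Then $\mathbb P(D_n=2)\to p$ for some $p>0$. The function $Y=I(y^2)$ satisfies $[z^n]Y\sim(p/c_1)t_n$, and hence $Y(z)\sim(p/c_1)y(z)$ as $z\uparrow\rho$. Therefore $(1/Y)'=-y^2/Y^2\to-(c_1/p)^2$, which gives $(\rho-z)y(z)\to p/c_1$. By Step~4, the machine does not halt.

\emph{Step 6: forests.} For $z=\rho(1-e^{-\tau})$ we have $F(z)=\exp(\tau+\int_0^\tau v)$. By \eqref{eq:real}, $1+v$ is bounded away from zero, so $F$ has radius of convergence $\rho$. Put $f_n=F_n\rho^n/n!$. From $F'=yF$ and $[z^n]y\asymp\rho^{-n}$ we get
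\[
nf_n\asymp\sum_{k<n}f_k.
\]
If the machine halts, then by \eqref{eq:mean} the sum is $O(F(\rho-\rho/n))=O(n^{1-\gamma})$. If it does not halt, then $v\to0$, so $F$ is regularly varying of index one in $e^\tau$. Karamata's Tauberian theorem for power series with non-negative coefficients \cite[Theorem~VI.13]{FS} then gives $\sum_{k<n}f_k\sim F(\rho-\rho/n)=n^{1+o(1)}$.
\end{proof}

\subsection{Consequences for combinatorial specifications}
\begin{coroll}\label{cor:undec}
There is a $B$ such that neither of the following problems is decidable for families with integer weights, at most $B$ labels per node, and out-degrees at most $B+1$:
\begin{enumerate}
\item[(i)] whether $T_n\sim C\,n!\,R^nn^\lambda$ for some constants $C,R>0$ and $\lambda\in\R$;
\item[(ii)] whether the root degree has a limit law.
\end{enumerate}
Moreover, consider labelled specifications built from sums, products, boxed products and one set construction, with counting sequence $F_n$ and radius of convergence $\rho\in(0,\infty)$. No algorithm approximates the critical exponent
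\[
\limsup_{n\to\infty}\frac{\log(F_n\rho^n/n!)}{\log n}
\]
to a prescribed precision whenever this exponent is finite.
\end{coroll}

\begin{proof}
Let $k$ be a common denominator of the weights in Theorem~\ref{thm:main}. Multiply each $\varphi_b$ by $k^b$, and give the additional nodes of the forests $k$ colours. This multiplies $T_n$ and $F_n$ by $k^n$ and does not change the random trees.

By Theorems~\ref{thm:order} and~\ref{thm:main}, each of (i) and (ii) holds exactly when the machine does not halt. The exponent of the forests is $0$ in that case, and lies in $[-1,-\gamma]$ otherwise. Any of the three algorithms would therefore solve the halting problem.
\end{proof}

\begin{remark}
The set of non-halting machines is not recursively enumerable. So for every effectively axiomatized theory that proves only true formulas of the form $T_n\sim n!\rho^{-n-1}$, there is a multiway family for which this formula is true but unprovable.
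\end{remark}

\section*{Outlook}
Our construction gives a very large value of $B$, which we have not computed. The least $B$ for which Corollary~\ref{cor:undec} holds remains to be found. The construction also needs many branching types with the same ratio $b/(j-1)$. The $k$-labelled families of \cite{KP} with bounded out-degrees have only one type that attains $\alpha$. They are covered by Theorem~\ref{thm:order}, but we make no undecidability claim for them.

\end{document}
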